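\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\calX}{\mathcal X}
\newcommand{\calP}{\mathcal P}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Ulrich ideals in $2$-AGL rings of arbitrary multiplicity}
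\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto, Isobe, and Taniguchi proved that a $2$-almost Gorenstein local ring of minimal multiplicity has at most two Ulrich ideals, the maximal ideal $\m$ and a conductor $\fkc$. We treat rings of any multiplicity $e$ and embedding dimension $v$. Further Ulrich ideals can occur exactly when $v\ge4$ and either $e=2v-2$ or $e\ge 2v$. If the residue field is algebraically closed and there are $s$ analytic branches, then the number of further Ulrich ideals is infinite or at most $\binom{s-1}{\lfloor s/2\rfloor-1}$, and every value allowed by this alternative is attained.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The subject of this paper is the set of Ulrich ideals in a $2$-almost Gorenstein local ring, with no restriction on the multiplicity. Let $(R,\m)$ be a one-dimensional Cohen--Macaulay local ring with residue field $k$. We write $e$, $v$, and $r$ for its multiplicity, embedding dimension, and Cohen--Macaulay type. Following Goto, Ozeki, Takahashi, Watanabe, and Yoshida \cite{GOTWY}, an $\m$-primary ideal $I$ is an {\it Ulrich ideal} if $I^2=aI$ and $I\ne(a)$ for some $a\in I$, and $I/I^2$ is $R/I$-free. We denote the set of these ideals by $\calX_R$, and the subset of two-generated ones by $\calX_R^{(2)}$.

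Goto, Takahashi, and Taniguchi \cite[Theorem 2.14]{GTT2} showed that $\calX_R\subseteq\{\m\}$ if $R$ is an almost Gorenstein local (AGL) ring which is not Gorenstein. The next class of rings was introduced by Chau, Goto, Kumashiro, and Matsuoka. Suppose that $R$ has a {\it canonical fractional ideal}, that is, an $R$-module $K\cong\rmK_R$ with $R\subseteq K\subseteq\overline R$. Put $S=R[K]$ and $\fkc=R:S$. We take one of the equivalent conditions in \cite[Theorem 1.4]{CGKM} as the definition.

\begin{defn}
The ring $R$ is a {\it $2$-AGL ring} if $\ell_R(R/\fkc)=2$.
\end{defn}

Our starting point is a theorem of Goto, Isobe, and Taniguchi.

\begin{thm}[{\cite[Corollary 5.2]{GIT}}]\label{old}
Let $R$ be a $2$-AGL ring with $e=v$. Then $\calX_R=\{\fkc,\m\}$ if $K/R$ is $R/\fkc$-free, and $\calX_R=\{\m\}$ if it is not.
\end{thm}

Rings of minimal multiplicity are by now well understood. Goto, Isobe, and Kumashiro \cite[Theorem 4.3]{GIK} proved that their Ulrich ideals form a chain, and Goto and Kumashiro \cite{GK} determined the chain for generalized Gorenstein rings. When $e>v$, two-generated Ulrich ideals enter. In a $2$-AGL ring they are exactly the Ulrich ideals other than $\fkc$ and $\m$, and \cite[Section 4]{GIT} asks how many there are. That paper gives necessary conditions for their existence and lists them for $k[[t^6,t^8,t^{10},t^{11}]]$. Lists for some other numerical semigroup rings are due to Endo and Goto \cite{EG}.

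Our first result gives the exact range of $(e,v)$, and of $(e,r)$, in which the inclusion $\calX_R\subseteq\{\fkc,\m\}$ is forced.

\begin{thm}\label{A}
Let $R$ be a $2$-AGL ring with $\calX_R\not\subseteq\{\fkc,\m\}$. Then $v\ge4$, and one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $\fkc\in\calX_R$ and $e=2v-2=2r+2$.
\item $\fkc\notin\calX_R$ and $e\ge\max\{2v,\,2r+4\}$.
\end{enumerate}
Conversely, if $v\ge4$ and either $e=2v-2$ or $e\ge2v$, then there is a $2$-AGL ring with these invariants, of type $v-2$, such that $\calX_R\not\subseteq\{\fkc,\m\}$.
\end{thm}

Corollary \ref{list} writes down $\calX_R$ outside this range, and contains Theorem \ref{old} as the case $e=v$. Our second result answers the counting question for all multiplicities. For it we use the condition
\begin{equation}
\text{$k$ is infinite, and every residue field of $\overline R$ at a maximal ideal equals $k$.}\tag{$*$}
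\end{equation}
It holds if $k$ is algebraically closed, and also for numerical semigroup rings over infinite fields. A {\it branch} of $R$ is a minimal prime of the completion $\widehat R$.

\begin{thm}\label{B}
Let $R$ be a $2$-AGL ring which satisfies $(*)$ and has $s$ branches. Then either $\calX_R$ is infinite, or
$$
\sharp\bigl(\calX_R\setminus\{\fkc,\m\}\bigr)\le N(s):=\binom{s-1}{\lfloor s/2\rfloor-1},
$$
where $N(1)=0$. In the finite case, every $I\in\calX_R\setminus\{\fkc,\m\}$ comes from a decomposition $\widehat R\cong R_1\times_{R/I}R_2$ into two AGL rings of type $r$.

Conversely, for every infinite field $k$ and every $s\ge1$, each of the values $0,1,\ldots,N(s),\infty$ is the number of elements of $\calX_R\setminus\{\fkc,\m\}$ for some such $R$.
\end{thm}

In particular, a $2$-AGL numerical semigroup ring over an infinite field has finitely many Ulrich ideals if and only if $\calX_R\subseteq\{\fkc,\m\}$. A part of the argument needs no assumption on the canonical module.

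\begin{thm}\label{C}
Let $R$ be a one-dimensional Cohen--Macaulay local ring with $v\ge3$ which satisfies $(*)$ and has $s$ branches. Then $\calX_R^{(2)}$ is finite if and only if the ring $I:I$ is non-local for every $I\in\calX^{(2)}_R$. In that case $\sharp\calX_R^{(2)}\le2^{s-1}-1$.
\end{thm}

The assumption $v\ge3$ is needed, since $k[[t^3,t^4]]$ has exactly one Ulrich ideal, namely $(t^4,t^6)$ (\cite[Example 4.4]{GIT}).

Section 2 collects the tools, and Section 3 proves Theorem \ref{A}. Section 4 contains Theorem \ref{C} and the first half of Theorem \ref{B}, whose bound comes from the Erd\H os--Ko--Rado theorem. The rings for the second half, which are in general not reduced, are built in Section 5. We do not obtain a list of $\calX_R$ for every ring in which it is infinite, but Section 6 gives one for quadratic extensions of AGL rings.

Unless we say otherwise, $(R,\m)$ is a one-dimensional Cohen--Macaulay local ring and modules are finitely generated. We use $\ell$ for length over $R$, $\mu$ for the minimal number of generators over $R$, and $\overline R$ for the integral closure in the total ring of fractions $\rmQ(R)$. Fractional ideals contain a non-zerodivisor, and colons without a subscript are taken in $\rmQ(R)$.

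\section{Two-generated Ulrich ideals and canonical modules}

Let $I=(a,b)$ be an $\m$-primary ideal with $I^2=aI$. Since $\ell(I/aI)=\ell(R/(a))$ and $I\subseteq (a):_Rb$, we have
\begin{equation}\label{crit}
I\in\calX_R^{(2)}\iff\ell(R/(a))=2\,\ell(R/I)\iff(a):_Rb=I.
\end{equation}
Suppose these conditions hold. The ring $A=I:I$ equals $a^{-1}I$, and $A/R\cong R/I$, so that $R:A=I$. Write $b^2=ac$ with $c\in I$. The minimal free resolution of $I$ is
\begin{equation}\label{res}
\cdots\overset{\varphi}{\longrightarrow}R^2\overset{\varphi}{\longrightarrow}R^2\xrightarrow{(a\ \,b)}I\to0,
\qquad\varphi=\begin{pmatrix}-b&-c\\a&b\end{pmatrix}
\end{equation}
(\cite[Example 7.3]{GOTWY}, \cite[Proposition 4.6]{GIT}), and $R/I$ has type $r$ (\cite[Theorem 2.5]{GTT2}). We call an $R$-module $M$ {\it $I$-exact} if $\Tor_1^R(I,M)=0$. This means that the kernel and the image of $\varphi$ on $M^2$ agree.

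\begin{lem}\label{exact}
Let $I\in\calX_R^{(2)}$.
\begin{enumerate}[{\rm (1)}]
\item Direct summands of $I$-exact modules are $I$-exact. If two terms of a short exact sequence are $I$-exact, so is the third.
\item The modules $R$ and $\rmK_R$ (if it exists) are $I$-exact, while $k$ is not.
\item If $M$ is torsion-free and $I$-exact, then $I\otimes_RM\to IM$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{res}, the modules $\Tor_i^R(I,M)$ with $i\ge1$ are all isomorphic.

(2) The vanishing of $\Ext^1_R(I,\rmK_R)$ says that ${}^t\varphi$ is exact on $\rmK_R^{2}$, and ${}^t\varphi$ is conjugate to $-\varphi$ by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. On $k^2$ the map $\varphi$ is zero.

(3) The module $I\otimes M=M^2/\varphi(M^2)\cong\varphi(M^2)$ is torsion-free, and the kernel of $I\otimes M\to IM$ has finite length.
\end{proof}

We shall use the following known facts.

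\begin{prop}\label{known}
Let $R$ be a $2$-AGL ring.
\begin{enumerate}[{\rm (1)}]
\item {\rm(\cite[Proposition 3.3]{CGKM})} We have $\fkc=K:S=R:K$, $\mu(S)=r+1$, and $S/R\cong K/R\oplus R/\fkc$. Moreover $K/R\cong(R/\fkc)^{p}\oplus k^{q}$ with $p>0$ and $p+q=r-1$.
\item {\rm(\cite[Proposition 4.10]{GIT})} $\fkc\in\calX_R$ if and only if $S$ is Gorenstein and $K/R$ is $R/\fkc$-free.
\item {\rm(\cite[Corollary 2.13]{GTT2})} Every $I\in\calX_R$ with $\mu(I)\ge3$ contains $\fkc$, and hence equals $\fkc$ or $\m$.
\end{enumerate}
\end{prop}

A $2$-AGL ring is not Gorenstein, so $v\ge3$. Also $\m^2\subseteq\fkc$. The next lemma is essentially \cite[Theorem 4.7]{GIT}. We give the proof because we need a reduction lying in $\fkc$.

\begin{lem}\label{normal}
Let $R$ be a $2$-AGL ring and $I\in\calX_R^{(2)}$.
\begin{enumerate}[{\rm (1)}]
\item $K/R$ is $R/\fkc$-free, and $K/R$, $R/\fkc$, $\fkc$, and $S$ are $I$-exact.
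\item $I=(a,x)$ for some $a\in\fkc$ and $x\in\m\setminus\fkc$ with $I^2=aI$.
\item $\m^2=\fkc\m$ and $\mu(\fkc)=v-1$.
\end{enumerate}
Consequently $\calX_R^{(2)}=\calX_R\setminus\{\fkc,\m\}$ for every $2$-AGL ring.
\end{lem}

\begin{proof}
(1) Lemma \ref{exact} shows that $K/R$ is $I$-exact. Hence $k$ is not a direct summand of it, and $R/\fkc$ is $I$-exact. The same then holds for $\fkc$, $S/R$, and $S$.

(2) Start with $a,b,c$ as in \eqref{res}. Fix an isomorphism $\m/\fkc\cong k$ and let $\theta:\m\to k$ be the induced map. Exactness of $\varphi$ on $(R/\fkc)^2$ says that the matrix $\theta(\varphi)$ is invertible, that is, $\theta(b)^2\ne\theta(a)\theta(c)$. Write $c=\alpha a+\beta b$ and put $q(X,Y)=Y^2-\beta XY-\alpha X^2$. Then $q(a,b)=0$ in $R$, while $q(\theta(a),\theta(b))\ne0$ in $k$.

In particular $\theta(I)\ne0$, so $I=(a',x)$ with $\theta(a')=0$ and $\theta(x)=1$. Write $a=a_1x+a_2a'$ and $b=b_1x+b_2a'$. The residues of $a_1,b_1$ are $\theta(a),\theta(b)$, so $q(a_1,b_1)$ is a unit. Expanding $q(a,b)=0$ gives $q(a_1,b_1)x^2\in a'I$. Thus $I^2=a'I$.

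(3) We have $\m=\fkc+(x)$ and $x^2\in\fkc\m$. Hence $\m^2=\fkc\m$ and $\mu(\fkc)=\ell(\fkc/\m^2)=v-1$.

Finally, $I\ne\fkc$ by (2) and $I\neq\m$ because $v\ge3$. The last assertion now follows from Proposition \ref{known} (3).
\end{proof}

Our examples are recognized by the following test.

\begin{lem}\label{test}
Let $\fkb$ be an ideal with $\ell(R/\fkb)=2$. Suppose that $\rmK_R$ exists and contains an element $\xi$ with $\fkb\rmK_R=\fkb\xi$ and $\m\rmK_R\not\subseteq R\xi$. Then $R$ is a $2$-AGL ring and $\fkc=\fkb$.
\end{lem}

\begin{proof}
Since $\fkb\rmK_R$ is faithful, $R\xi\cong R$. As $\rmK_R/R\xi$ has finite length, we may identify $\rmK_R$ with a fractional ideal $K$ so that $\xi=1$. Then $K\subseteq\fkb:\fkb\subseteq\overline R$ and $\fkb R[K]=\fkb$. Thus $\fkb\subseteq\fkc\subseteq R:K$, and the last ideal does not contain $\m$.
\end{proof}

\section{Multiplicities of $2$-AGL rings with two-generated Ulrich ideals}

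In this section we prove Theorem \ref{A}. The inequality $e\ge2v-2$ by itself is an estimate of the kind found by Gasharov and Peeva \cite{GP} for modules with bounded Betti numbers. The $2$-AGL property is what identifies the case of equality and excludes $e=2v-1$.

\begin{thm}\label{gap}
Let $R$ be a $2$-AGL ring with $\calX_R^{(2)}\ne\emptyset$. Then $v\ge4$. If $S$ is Gorenstein, then $e=2v-2=2r+2$. Otherwise $e\ge\max\{2v,2r+4\}$.
\end{thm}

\begin{proof}
If $v=3$, then $R$ has codepth two and is not a complete intersection. Such a ring is Golod, and its modules of infinite projective dimension have unbounded Betti numbers (\cite[Proposition 5.3.4, Theorem 5.3.3]{Av}). This contradicts \eqref{res}, so $v\ge4$.

After passing to $R[Z]_{\m R[Z]}$ we may assume that $k$ is infinite. Take $I=(a,x)\in\calX_R^{(2)}$ as in Lemma \ref{normal}, and put $A=a^{-1}I$ and $E=SA$. By Lemmas \ref{exact} (3) and \ref{normal} (1),
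$$
E\cong S\otimes_RA,\qquad\fkc E=\fkc A\cong\fkc\otimes_RA.
$$
Hence $\mu(E)=2(r+1)$ and $\mu(\fkc E)=2(v-1)$. Since $x\in aA\subseteq \fkc A$, we have $\m E=\fkc E$. Because $\m^2=\fkc\m$, some $y\in\fkc$ generates a reduction of $\m$, and $\ell(M/yM)=e$ for every fractional ideal $M$. Taking $M=E$ and $M=\fkc E$, we get
\begin{equation}\label{excess}
e-2(r+1)=\ell(\fkc E/yE),\qquad e-2(v-1)=\ell(\fkc^2E/y\fkc E).
\end{equation}

The ideal $\fkc=K:S$ is a canonical module of the semilocal ring $S$. If $S$ is Gorenstein, then $\fkc=zS$ for some $z$. Now $y/z$ lies in $S$ and its inverse lies in $\overline R$, so it is a unit of $S$. Thus $\fkc=yS$, and both lengths in \eqref{excess} vanish.

Suppose that $S$ is not Gorenstein. Then $\fkc\ne yS$, so there is an $S$-linear surjection $\fkc/yS\to S/\n$ for some maximal ideal $\n$ of $S$. Tensoring with $A$ gives an $E$-linear surjection
$$
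\fkc E/yE\longrightarrow(S/\n)\otimes_RA=E/\n E.
$$
The target has length $2\,\ell(S/\n)\ge2$, whence $e\ge2r+4$. Comparing annihilators, we also get $yE:\fkc\subseteq\n E$.

We claim that $S:A=aE$. The inclusion $\supseteq$ holds because $aE=IS\subseteq S$. If $z\in S:A$, then $z\in S$ and $zx=wa$ with $w\in S$. Since $I\otimes S\cong IS$, the relation $(-w,z)$ lies in $\varphi(S^2)$. Hence $z\in IS$, which proves the claim.

It follows that $K:\fkc E=(K:\fkc):A=S:A=aE$. Canonical duality now gives
$$
\ell(\fkc^2E/y\fkc E)=\ell\bigl(y^{-1}aE/(aE:\fkc)\bigr)=\ell\bigl(E/(yE:\fkc)\bigr)\ge\ell(E/\n E)\ge2.
$$
By \eqref{excess}, $e\ge2v$.
\end{proof}

With Proposition \ref{known} (2) and Lemma \ref{normal}, this proves the first half of Theorem \ref{A}. It also gives the following list.

\begin{cor}\label{list}
Let $R$ be a $2$-AGL ring which satisfies at least one of
$$v=3,\quad e<2v-2,\quad e=2v-1,\quad e<2r+2,\quad e=2r+3.$$
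Then
$$
\calX_R=\begin{cases}
\{\fkc,\m\}&\text{if $e=v$ and $K/R$ is $R/\fkc$-free},\\
\{\m\}&\text{if $e=v$ and $K/R$ is not $R/\fkc$-free},\\
\{\fkc\}&\text{if $e>v$, $K/R$ is $R/\fkc$-free, and $S$ is Gorenstein},\\
\emptyset&\text{otherwise}.
\end{cases}
$$
\end{cor}

\begin{proof}
We have $\calX_R\subseteq\{\fkc,\m\}$, and $\m\in\calX_R$ exactly when $e=v$. By Proposition \ref{known} (2), it remains to see that $S$ is Gorenstein if $e=v$ and $K/R$ is free. In this case $r+1=e$ and $\m^2=y\m$ for some $y\in\m$. Then $y^2S\subseteq\fkc$ and $\ell(S/\fkc)=2(r+1)=\ell(S/y^2S)$, so the canonical module $\fkc$ of $S$ is principal.
\end{proof}

The next family proves the second half of Theorem \ref{A}.

\begin{ex}
Let $m\ge1$ and $p\ge2$, and let $\lambda_1,\ldots,\lambda_m$ be distinct non-zero elements of a field $k$. Let $P$ be the quotient of $k[[X,Y,Z,W_1,\ldots,W_m]]$ by the $2\times2$ minors of
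$$
\begin{pmatrix}U_1&\cdots&U_{m+2}\\V_1&\cdots&V_{m+2}\end{pmatrix}=
\begin{pmatrix}Y&Z&W_1&\cdots&W_m\\-Z^{p-1}&XY&\lambda_1W_1&\cdots&\lambda_mW_m\end{pmatrix}.
$$
Put $a=Y+W_1+\cdots+W_m$ and $R=P/(X(X-a))$. Then $R$ is a $2$-AGL ring, $(a,X)R\in\calX_R^{(2)}$, and
$$
v=m+3,\qquad r=m+1,\qquad e=\begin{cases}2v-2&(p=2),\\2v+p-3&(p\ge3).\end{cases}
$$
\end{ex}

\begin{proof}
Since $(\lambda_iY+Z^{p-1},\lambda_iZ-XY)=(Y,Z)$, the ideal of minors is generated by
$$XY^2+Z^p,\qquad YW_i,\qquad ZW_i,\qquad W_iW_j\quad(i\ne j).$$
So $P/(X,a)$ is Artinian, and this ideal has the maximal possible height $m+1$. By the Eagon--Northcott resolution \cite{EN}, $P$ is Cohen--Macaulay of dimension two, and $\rmK_P$ has minimal generators $\xi_0,\ldots,\xi_m$ with defining relations
$$U_j\xi_{i+1}=V_j\xi_i\qquad(0\le i<m,\ 1\le j\le m+2).$$
Every $V_j$ lies in $\fkp=(U_1,\ldots,U_{m+2})P$. Hence $\fkp\xi_{i+1}\subseteq\fkp\xi_i$, so that $\fkp\rmK_P=\fkp\xi_0$ and $\rmK_P/P\xi_0\cong(P/\fkp)^m$.

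The sequence $X,a$ is $P$-regular. Thus $R$ is Cohen--Macaulay of dimension one, with $\rmK_R=\rmK_P\otimes_PR$. Since $R/\fkp R=k[X]/(X^2)$, Lemma \ref{test} shows that $R$ is $2$-AGL. The values of $v$ and $r$ are clear.

The ideal $I=(a,X)R$ satisfies $I^2=aI$ and $\ell(R/(a))=\ell(P/(a,X^2))=2\,\ell(R/I)$, so $I\in\calX_R^{(2)}$. Finally, $e$ is the sum of the multiplicities of $P/(X)$ and $P/(X-a)$. These rings define the unions of $m$ coordinate axes with the plane curves $Z^p=0$ and $Y^3+Z^p=0$, respectively. Therefore $e=2m+p+\min\{p,3\}$.
\end{proof}

\section{The number of two-generated Ulrich ideals}

We return to an arbitrary one-dimensional Cohen--Macaulay local ring. For $I\in\calX_R^{(2)}$ and $A=I:I$, the $k$-algebra $A/\m A$ has dimension two as a vector space.

\begin{defn}
The ideal $I$ is {\it split} if $A/\m A\cong k\times k$, and {\it ramified} if $A/\m A\cong k[Z]/(Z^2)$.
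\end{defn}

Under $(*)$ every $I\in\calX_R^{(2)}$ is of one of these two kinds, because $A\subseteq\overline R$. If $I=(a,b)$ with $I^2=aI$, then the classes of $1$ and $b/a$ form a basis of $A/\m A$. Hence $I$ is ramified if and only if, after subtracting a suitable multiple of $a$ from $b$,
\begin{equation}\label{ram}
b^2\in\m I^2.
\end{equation}

We first show that ramified ideals move in families. The following lemma says that $I$ is not a Burch ideal in the sense of \cite{DKT}. It can be deduced from the known fact that Burch ideals have maximal complexity (see \cite{DGS} and the references there), but a direct proof is short.

\begin{lem}\label{burch}
If $v\ge3$ and $I\in\calX_R^{(2)}$, then $\m(I:_R\m)=\m I$.
\end{lem}

\begin{proof}
Suppose that $w=y\delta\notin\m I$ for some $y\in\m$ and $\delta\in I:_R\m$. Write $I=(w,w')$, and let $N\subseteq R^2$ be the module of relations on $w,w'$. By \eqref{res}, $N\subseteq IR^2$ and $\mu(N)=2$.

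For $z\in\m$, write $z\delta=p_zw+q_zw'$. Multiplying by $y$ gives
$$(z-yp_z,\,-yq_z)\in N.$$
Hence $\m=(y)+I$. As $v\ge3$, the elements $y,w,w'$ generate $\m$ minimally. In particular $y\notin I$, so $yq_z\in I$ forces $q_z\in\m$.

The relations obtained from $z=w$ and $z=w'$ are therefore congruent modulo $\m^2R^2$ to $(w-yp_w,0)$ and $(w'-yp_{w'},0)$. Together with $(w',-w)$, they give three elements of $N$ which are linearly independent in $\m R^2/\m^2R^2$. This contradicts $\mu(N)=2$.
\end{proof}

\begin{thm}\label{move}
Suppose that $v\ge3$ and that $R$ has a ramified Ulrich ideal $I$. Then $\calX_R^{(2)}$ contains pairwise distinct ideals $I_\lambda$, where $\lambda$ runs through a Zariski open neighborhood of $0$ in $k^r$. In particular $\calX_R^{(2)}$ is infinite if $k$ is.
\end{thm}

\begin{proof}
Write $I=(a,b)$ with $I^2=aI$ and $b^2\in\m I^2$. Put $L=I:_R\m$, which is a proper ideal since $I\ne\m$. Choose $\delta_1,\ldots,\delta_r\in L$ whose classes form a basis of $L/I$. By Lemma \ref{burch}, $L/\m I$ is a $k$-vector space with basis $a,b,\delta_1,\ldots,\delta_r$. For $\lambda\in k^r$, lift the coordinates to $R$ and put
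$$a_\lambda=a+\sum_i\lambda_i\delta_i,\qquad I_\lambda=(a_\lambda,b).$$
The linear map
$$(\m/\m^2)^{2}\to\m I/\m^2I,\qquad(z_1,z_2)\mapsto z_1a_\lambda+z_2b$$
depends affine-linearly on $\lambda$ and is surjective for $\lambda=0$. So it is surjective for $\lambda$ in an open neighborhood of $0$, and for these $\lambda$ we have $\m I_\lambda=\m I$.

Fix such a $\lambda$. The space $I_\lambda/\m I$ has basis $a_\lambda,b$. Thus $\ell(R/I_\lambda)=\ell(R/I)$, and $I_\lambda$ determines $\lambda$. Moreover $\m I_\lambda^n=\m I^n$ for all $n\ge1$. In particular $b^2\in\m I_\lambda^2$, so $I_\lambda^2=a_\lambda I_\lambda$ by Nakayama's lemma. The same equalities show that $I_\lambda$ and $I$ have equal multiplicities. Therefore
$$\ell(R/(a_\lambda))=\ell(R/(a))=2\,\ell(R/I)=2\,\ell(R/I_\lambda),$$
and $I_\lambda\in\calX_R^{(2)}$ by \eqref{crit}.
\end{proof}

We turn to split ideals. For $\Sigma\subseteq\Min R$, let $\Sigma'$ be its complement, and let $\varepsilon_\Sigma\in\rmQ(R)$ be the idempotent which is $1$ on $\Sigma$ and $0$ on $\Sigma'$. Put
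$$J_\Sigma=\{z\in R\mid\varepsilon_\Sigma z=0\}.$$
A {\it bipartition} is an unordered pair $\{\Sigma,\Sigma'\}$ with both blocks non-empty. We call it {\it principal} if $J_\Sigma$ and $J_{\Sigma'}$ are principal ideals. The next statement is a form of Isobe's description of decomposable Ulrich ideals \cite{Is}. The generators occurring in it are exact zero divisors in the sense of \cite{HS}.

\begin{prop}\label{split}
Suppose that $R$ is complete. Then $\{\Sigma,\Sigma'\}\mapsto I=J_\Sigma+J_{\Sigma'}$ is a bijection from the principal bipartitions of $\Min R$ onto the split Ulrich ideals. If $J_\Sigma=(x)$ and $J_{\Sigma'}=(x')$, then a module $M$ is $I$-exact if and only if $(0):_Mx=x'M$ and $(0):_Mx'=xM$.
\end{prop}

\begin{proof}
Let $J_\Sigma=(x)$ and $J_{\Sigma'}=(x')$. Since $J_\Sigma\rmQ(R)=\varepsilon_{\Sigma'}\rmQ(R)$, and likewise for $\Sigma'$, the element $a=x+x'$ is a non-zerodivisor with $x=a\varepsilon_{\Sigma'}$ and $x'=a\varepsilon_\Sigma$. Hence $(0):_Rx=(x')$ and $(0):_Rx'=(x)$, so
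$$I=(x)\oplus(x')\cong R/(x')\oplus R/(x).$$
This gives the criterion for $I$-exactness, and also $I/I^2\cong(R/I)^2$. We have $I^2=aI$ and $I:I=R\varepsilon_\Sigma\times R\varepsilon_{\Sigma'}$. Thus $I$ is a split Ulrich ideal, and it determines the bipartition.

Conversely, let $I=aA$ be split, where $A=I:I$. The idempotents of $A/\m A$ lift to $A$, so $A=R\varepsilon_\Sigma+R\varepsilon_{\Sigma'}$ for some bipartition. If $z\in J_\Sigma$, then $zA=Rz$, whence $z\in R:A=aA$ and $z=z\varepsilon_{\Sigma'}\in Ra\varepsilon_{\Sigma'}$. So $J_\Sigma=(a\varepsilon_{\Sigma'})$. By symmetry $J_{\Sigma'}=(a\varepsilon_\Sigma)$, and the sum of the two ideals is $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $I:I$ is local for some $I\in\calX_R^{(2)}$, then $I$ is ramified and Theorem \ref{move} applies. Otherwise every $I\in\calX_R^{(2)}$ is split. The map $I\mapsto I\widehat R$ is injective and preserves split Ulrich ideals, and $\Min\widehat R$ has $2^{s-1}-1$ bipartitions.
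\end{proof}

In a $2$-AGL ring, different principal bipartitions restrict one another.

\begin{thm}\label{ekr}
Let $R$ be a complete $2$-AGL ring with $s$ branches.
\begin{enumerate}[{\rm (1)}]
\item If $\{\Sigma,\Sigma'\}$ is a principal bipartition, then $J_\Sigma\not\subseteq\fkc$, and $R/J_\Sigma$ is an AGL ring of type $r$.
\item There are at most $N(s)$ split Ulrich ideals in $R$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $J_\Sigma=(x)$, $J_{\Sigma'}=(x')$, and $I=(x,x')$. The module $R/\fkc$ is $I$-exact. If $x\in\fkc$, this would give $R/\fkc=x'(R/\fkc)$, which is impossible. So $\fkc+(x)=\m$.

As $K$ is $I$-exact, the canonical module of the one-dimensional Cohen--Macaulay ring $R/(x)$ is $(0):_Kx=x'K\cong K/xK$. As $K/R\cong(R/\fkc)^{r-1}$ is $I$-exact, we get an exact sequence
$$0\to R/(x)\to K/xK\to k^{r-1}\to0.$$
Hence $R/(x)$ is an AGL ring in the sense of \cite{GTT}, and its type is $\mu(K/xK)=r$.

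(2) We may assume $s\ge2$. Suppose that $\Sigma\subsetneq\Gamma$ are blocks of principal bipartitions. Then $J_\Gamma\subsetneq J_\Sigma$. Since $J_\Sigma$ is principal, $J_\Gamma\subseteq\m J_\Sigma\subseteq\m^2\subseteq\fkc$, contrary to (1). So the blocks of all principal bipartitions form an antichain.

From each principal bipartition choose one block with at most $\lfloor s/2\rfloor$ elements. Any two chosen blocks meet, since otherwise one would be properly contained in the complement of the other. The Erd\H os--Ko--Rado theorem \cite[Theorem 1]{EKR} states that, for $1\le l\le s/2$, an antichain of pairwise intersecting subsets of an $s$-element set, each of size at most $l$, has at most $\binom{s-1}{l-1}$ members. Take $l=\lfloor s/2\rfloor$ and apply Proposition \ref{split}.
\end{proof}

\begin{proof}[Proof of the first half of Theorem \ref{B}]
Suppose that $\calX_R$ is finite. By Lemma \ref{normal} and Theorem \ref{move}, every $I\in\calX_R\setminus\{\fkc,\m\}$ is split. The ring $\widehat R$ is $2$-AGL, so Theorem \ref{ekr} gives the bound. If $I\widehat R=J_\Sigma+J_{\Sigma'}$, then $J_\Sigma\cap J_{\Sigma'}=0$, and therefore $\widehat R\cong\widehat R/J_\Sigma\times_{R/I}\widehat R/J_{\Sigma'}$.
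\end{proof}

When $\fkc$ is an Ulrich ideal, as in case (1) of Theorem \ref{A}, finiteness can be read off from $R/\m^3$ and the image of $\fkc$ in it.

\begin{cor}
Let $R$ be a $2$-AGL ring which satisfies $(*)$, and assume that $\fkc\in\calX_R$. Then $\calX_R$ is infinite if and only if $x^2\in\m^3$ for some $x\in\m\setminus\fkc$.
\end{cor}

\begin{proof}
If $\calX_R$ is infinite, there is a ramified ideal. Lemma \ref{normal} (2) and \eqref{ram} then provide $x$.

Conversely, let $x$ be given. By Proposition \ref{known}, $\fkc=yS$ for some $y$, and $S/R$ is $R/\fkc$-free. Put $I=(y,x)$. Nakayama's lemma gives $\m^2=\fkc\m$, so
$$x^2\in\m^3=\fkc^2\m=y^2IS=y\fkc I.$$
Thus $I^2=yI$ and $x^2\in\m I^2$. Let $z\in(y):_Rx$. Then $z\in\m$, say $z=\alpha x+y\sigma$ with $\alpha\in R$ and $\sigma\in S$. From $zx\in(y)$ and $x^2\in(y)$ we get $\sigma x\in R$. Since $S/R$ is $R/\fkc$-free, $\sigma\in R+xS$. Hence $y\sigma\in(y)+x\fkc$ and $z\in I$. By \eqref{crit}, $I$ is a ramified Ulrich ideal, and Theorem \ref{move} applies.
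\end{proof}

\section{$2$-AGL rings with prescribed Ulrich ideals}

This section proves the second half of Theorem \ref{B}. We first arrange the desired ideals in a ring which need not be $2$-AGL, and then apply two idealizations. The first is that of Reiten \cite{Re}, and the second is a case of the construction in \cite[Section 3]{GIT}.

\begin{lem}\label{double}
Let $B$ be a complete one-dimensional Cohen--Macaulay local ring, and let $\fka$ be an ideal of colength two. Put
$$G=B\ltimes\rmK_B,\qquad\fkb=\fka\times\rmK_B,\qquad R=G\ltimes\fkb,$$
and let $\pi:R\to B$ be the projection, whose kernel is nilpotent.
\begin{enumerate}[{\rm (1)}]
\item $R$ is a $2$-AGL ring, and $\fkc=\pi^{-1}(\fka)$.
\item If $I\in\calX_B^{(2)}$ and $B/\fka$ is $I$-exact, then $IR\in\calX_R^{(2)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $G$ is Gorenstein. Put $T=G:\fkb$ in $\rmQ(G)=\rmQ(B)\ltimes(\rmQ(B)\otimes_B\rmK_B)$. If $(\alpha,\beta)\in T$, then $\alpha\rmK_B\subseteq\rmK_B$, so $\alpha\in B$. Hence $T\fkb=\fkb$. We have $\rmK_R=\Hom_G(R,G)=T\times G$, with the action
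$$(g,z)(\tau,h)=(g\tau,\,gh+z\tau).$$
Let $\xi=(1,0)$. Then $(\fkb\times\fkb)\rmK_R=(\fkb\times\fkb)\xi$. The maximal ideal does not multiply $(0,1)$ into $R\xi=G\times\fkb$. So Lemma \ref{test} applies to $\fkb\times\fkb=\pi^{-1}(\fka)$.

(2) The $B$-module $R=B\oplus\rmK_B\oplus\fka\oplus\rmK_B$ is torsion-free, and it is $I$-exact by Lemma \ref{exact}. Therefore $IR\cong I\otimes_BR$, and $IR/I^2R$ is free of rank two over $R/IR$. An equality $I^2=aI$ extends to $R$.
\end{proof}

Fix an infinite field $k$ and $s\ge2$, and put $n=\lceil s/2\rceil$. Give each $i\in\{1,\ldots,s\}$ the weight $w_i=1$, except that $w_1=2$ when $s$ is odd. The total weight is $2n$. A subset of weight $n$ is called {\it balanced}, and so is the bipartition it defines. Counting the balanced sets which contain $1$, we find exactly $N(s)$ balanced bipartitions.

\begin{thm}\label{realize}
Let $\calP$ be any set of balanced bipartitions. There is a complete $2$-AGL ring $R$ with residue field $k$, satisfying $(*)$ and with branches indexed by $\{1,\ldots,s\}$, which has no ramified Ulrich ideal and whose principal bipartitions are exactly those in $\calP$. In particular $\sharp\calX_R^{(2)}=\sharp\calP$.
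\end{thm}

\begin{proof}
{\it Step 1. A ring in which all balanced bipartitions are principal.}
Choose distinct $\gamma_1,\ldots,\gamma_s\in k$. For $\Sigma\subseteq\{1,\ldots,s\}$ put $F_\Sigma=\prod_{i\in\Sigma}(u-\gamma_i)^{w_i}\in k[u]$. Let $V=k[u]/(F_{\{1,\ldots,s\}})$, which has dimension $2n$ over $k$, and let $W\subseteq V$ be the space of polynomials of degree at most $n$. Put
$$B=k\oplus Wt\oplus t^2V[[t]]\subseteq V[[t]].$$
This is a local ring, finite and free over $k[[t]]$, with $\rmQ(B)=V((t))$. Its branches are indexed by $\{1,\ldots,s\}$, it satisfies $(*)$, and $J_\Sigma(B)=B\cap F_\Sigma V[[t]]$.

Let $\Sigma$ be balanced. Then $W\cap F_\Sigma V=kF_\Sigma$. The space $F_\Sigma V\cong k[u]/(F_{\Sigma'})$ has dimension $n$, and $F_\Sigma W=F_\Sigma V$. Consequently $J_\Sigma(B)$ is generated by $x_\Sigma=F_\Sigma t$, and $I_\Sigma=(x_\Sigma,x_{\Sigma'})$ is a split Ulrich ideal of $B$.

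Choose a linear form $\theta:W\to k$ with $\theta(F_\Sigma)\ne0$ for all balanced $\Sigma$, and put $\fka=(\Ker\theta)t\oplus t^2V[[t]]$. Then $B/\fka$ has length two, and each $x_\Sigma$ generates its maximal ideal. So $B/\fka$ is $I_\Sigma$-exact for every balanced $\Sigma$.

\smallskip
{\it Step 2. Modules which exclude one bipartition.}
For an $n$-dimensional subspace $H\subseteq V$, consider the torsion-free $B$-module $M_H=H\oplus tV[[t]]$. For balanced $\Sigma$ we have
\begin{align*}
(0):_{M_H}x_{\Sigma'}&=(H\cap F_\Sigma V)\oplus tF_\Sigma V[[t]],\\
x_\Sigma M_H&=F_\Sigma Ht\oplus t^2F_\Sigma V[[t]].
\end{align*}
By counting dimensions, $F_\Sigma H=F_\Sigma V$ if and only if $H\cap F_{\Sigma'}V=0$. Thus $M_H$ is $I_\Sigma$-exact if and only if $H\cap F_\Sigma V=H\cap F_{\Sigma'}V=0$.

Let $\Gamma$ be balanced. Then $F_\Gamma\notin F_\Sigma V$ for each balanced $\Sigma\ne\Gamma$. So a general $n$-dimensional subspace $H(\Gamma)$ containing $F_\Gamma$ meets all these $F_\Sigma V$ trivially. The module $M_{H(\Gamma)}$ is then $I_\Sigma$-exact precisely when $\{\Sigma,\Sigma'\}\ne\{\Gamma,\Gamma'\}$.

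\smallskip
{\it Step 3. The ring $R$.}
Let $M=\bigoplus_\Gamma M_{H(\Gamma)}$, where $\Gamma$ runs through one block of each balanced bipartition outside $\calP$. Apply Lemma \ref{double} to the ring $B_1=B\ltimes M$ and its ideal $\fka\times M$. We get a complete $2$-AGL ring $R\supseteq B$ and a retraction $\pi:R\to B$ with nilpotent kernel, such that $\fkc=\pi^{-1}(\fka)$ and $M$ is a direct summand of the $B$-module $R$. Hence $R$ has the same branches as $B$ and satisfies $(*)$. The idempotents of $\rmQ(R)=R[t^{-1}]$ are those of $\rmQ(B)$, so
$$\pi(J_\Sigma(R))\subseteq J_\Sigma(B)\subseteq J_\Sigma(R).$$

Let $\{\Sigma,\Sigma'\}\in\calP$. By Step 2, $B_1$ is $I_\Sigma$-exact. Thus $x_\Sigma$ and $x_{\Sigma'}$ generate $J_\Sigma(B_1)$ and $J_{\Sigma'}(B_1)$, and $I_\Sigma B_1\in\calX^{(2)}_{B_1}$. Step 1 and Lemma \ref{double} (2) give $I_\Sigma R\in\calX_R^{(2)}$. The ring $I_\Sigma R:I_\Sigma R$ contains $\varepsilon_\Sigma$, so this ideal is split and $\{\Sigma,\Sigma'\}$ is principal for $R$.

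\smallskip
{\it Step 4. There are no other two-generated Ulrich ideals.}
For $x\in\m\setminus\fkc$, the coefficient $h_x\in W$ of $t$ in $\pi(x)$ is non-zero. Suppose that $R$ has a ramified ideal. By Lemma \ref{normal} (2) and \eqref{ram}, there is an $x\in\m\setminus\fkc$ with $x^2\in\m^3$. Then $h_x^2=0$ in $V$, so $h_x$ vanishes at $\gamma_1,\ldots,\gamma_s$. This is impossible, because $\deg h_x\le n<s$.

Now let $\{\Sigma,\Sigma'\}$ be principal for $R$, with $J_\Sigma(R)=(x)$. By Theorem \ref{ekr} (1), $x\notin\fkc$. The non-zero polynomial $h_x$ is divisible by $F_\Sigma$, so $\deg F_\Sigma\le n$. The same holds for $\Sigma'$, and hence $\Sigma$ is balanced. The element $x_\Sigma$ lies in $(x)$ but not in $\m^2$, since $x_\Sigma\notin\fkc$. So it generates $J_\Sigma(R)$, and similarly $x_{\Sigma'}$ generates $J_{\Sigma'}(R)$. Therefore the $B$-module $R$ is $I_\Sigma$-exact, and so is its summand $M$. By Step 2, $\{\Sigma,\Sigma'\}\in\calP$.
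\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{B}]
Theorem \ref{realize} gives all the finite values for $s\ge2$. For $s=1$, the value $0$ is attained by $k[[t^3,t^7,t^8]]$ (\cite[Example 5.3]{GIT}).

For the value $\infty$, let $D$ be the complete local ring of $s$ distinct lines through the origin of the plane over $k$, with maximal ideal $\n$. Put $B=D[X]/(X^2)$ and $\fka=\n B$, and let $a\in\n$ be a non-zerodivisor. For each $j\ge1$, the ideal $I_j=(a^j,X)$ belongs to $\calX_B^{(2)}$, and $B/\fka=k[X]/(X^2)$ is $I_j$-exact. The ring $R$ of Lemma \ref{double} has $s$ branches and satisfies $(*)$. Its Ulrich ideals $I_jR$ are distinct, since $\pi(I_jR)=I_j$.
\end{proof}

\section{$2$-AGL rings obtained by quadratic extensions}

We finish with a class of rings whose two-generated Ulrich ideals can all be written down, whether or not there are finitely many. Let $(P,\n)$ be a one-dimensional non-Gorenstein Cohen--Macaulay local ring with a canonical fractional ideal $L$ such that $\n L=\n$. Thus $P$ is an AGL ring (\cite[Theorem 3.11]{GMP}). Let $f=X^2+\alpha X+\beta$ with $\alpha,\beta\in\n$, and put $R=P[X]/(f)$. Lemma \ref{test}, applied to $\rmK_R=L\otimes_PR$, shows that $R$ is $2$-AGL with $\fkc=\n R$; compare \cite[Theorem 3.10]{CGKM}.

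\begin{prop}\label{quad}
The members of $\calX_R\setminus\{\fkc,\m\}$ are exactly the ideals $(a,X-h)$, where $a,h\in\n$, the element $a$ is a non-zerodivisor, and
$$f(h)\in a^2P,\qquad f'(h)\in aP.$$
Such an ideal determines, and is determined by, $aP$ and the class of $h$ in $P/aP$.
\end{prop}

\begin{proof}
For $h\in\n$ and $x=X-h$, we have $R=P\oplus Px$ and $x^2=-f'(h)x-f(h)$. If $a$ and $h$ satisfy the stated conditions, then $I=(a,x)=aP\oplus Px$ and $x^2\in aI$. So $I\in\calX_R^{(2)}$ by \eqref{crit}. The last assertion follows from $I\cap P=aP$.

Conversely, let $I\in\calX_R^{(2)}$. By Lemma \ref{normal} (2), $I=(a',x)$ with $a'\in\n R$, $x\in\m\setminus\n R$, and $I^2=a'I$. Multiplying $x$ by a unit of $P$, we may assume that $x=X-h$ with $h\in\n$. Write $a'=a+a_1x$ with $a,a_1\in\n$. Then $I=(a,x)$ and $I^2\subseteq aI+\n I^2$. Hence $I^2=aI$, and $a$ is a non-zerodivisor.

We have $R/I=P/(a,f(h))$ and $\ell(R/aR)=2\,\ell_P(P/aP)$. So \eqref{crit} gives $f(h)\in aP$, and $I=aP\oplus Px$. The two conditions now follow from $x^2\in aI=a^2P\oplus aPx$.
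\end{proof}

The semigroup rings obtained by gluing in \cite[Theorem 4.14]{GIT} are of this form. That theorem lists their two-generated monomial Ulrich ideals, and Proposition \ref{quad} adds the non-monomial ones. For $R=k[[t^6,t^8,t^{10},t^{11}]]$ we take $P=k[[t^6,t^8,t^{10}]]$ and $f=X^2-t^{22}$. The condition $f'(h)=2h\in aP$ then explains the dependence on the characteristic found in \cite[Example 4.11]{GIT}.

\end{document}
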